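\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{facts}[equation]{Facts}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\ks}{k^{\mathrm{s}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
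\DeclareMathOperator{\dv}{div}

\title{On the Amitsur groups of rationally connected varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction.}
The purpose of this article is to find out which groups of Brauer classes can
be split by a rationally connected variety of given dimension. Let $X$ be a
smooth, projective, geometrically connected variety of dimension $n$ over a
field $k$. Its Amitsur group, or relative Brauer group, is the kernel $\Am(X)$
of $\Br(k)\to\Br(k(X))$. For a complex variety with an action of a finite
group $G$ there is an analogous group $\Am(X,G)\subset\rH^2(G,\C^*)$, formed
by the obstructions to linearizing the $G$-invariant line bundles. Both groups
are birational invariants.

Amitsur \cite{Amitsur} computed $\Am(X)$ for Severi--Brauer varieties, and
Dolgachev \cite{Dolgachev} computed $\Am(X,G)$ for curves. For rational
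surfaces the possible groups are $0$, $\Z/2$, $(\Z/2)^2$ and $\Z/3$; see
Blanc, Cheltsov, Duncan and Prokhorov \cite{BCDP}, and, for the arithmetic
setting, Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{CKM}. Sharma
\cite{Sharma1,Sharma2} has treated smooth Fano threefolds. These results on
surfaces and threefolds depend on the classification of the varieties in
question. In arbitrary dimension, Duncan and Sharma \cite[Thm.~4.2]{DS} prove
that $\chi(\cO_X)\cdot\Am(X,G)$ is killed by
$\operatorname{lcm}(1,\ldots,n+1)$. This bounds the exponent, but it gives no
information on the number of generators.

Our results are expressed in terms of the following number. For a finite
abelian group $A\cong\oplus_i\Z/q_i$, with the $q_i$ prime powers, put
$\delta(A):=\sum_i(q_i-1)$. We prove that every primary component of
$\chi(\cO_X)\cdot\Am(X)$ has $\delta\leq n$. We then prove that, in
characteristic zero,
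\begin{quote}\sl
a finite abelian group $A$ is the Amitsur group of a rationally connected
variety of dimension $n$ if and only if $\delta(A)\leq n$
\end{quote}
in each of the following cases: $n\leq5$ and $A$ is arbitrary; or $n$ is
arbitrary and $A$ is a $p$-group, or more generally the prime-to-$p$ part of
$A$ is one of $0$, $\Z/2$, $(\Z/2)^2$, $\Z/3$. This holds in the arithmetic
and in the equivariant setting. For rationally connected threefolds, for
example, exactly seven groups occur. The proofs use the minimal model program,
but no classification of Fano varieties. For $n\geq6$ and general $A$ we do
not know whether the condition $\delta(A)\leq n$ is necessary.

In \S\ref{sec2} we describe $\Am(X)$ by means of divisors, and reduce the
equivariant setting to the arithmetic one. The upper bounds are stated and
proved in \S\ref{sec3}; the results on minimal models that they require are
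postponed to \S\ref{sec4}. The examples of \S\ref{sec5} give the converses.
The classification is Thm.~\ref{thmclass}, and \S\ref{sec7} discusses what is
left open.

Throughout, a variety over $k$ is a normal, geometrically integral, projective
$k$-scheme. A \emph{model} of a variety is a smooth variety that is birational
to it over $k$. A rationally connected variety is always understood to be
smooth, and rationally connected over an algebraic closure of $k$. In
characteristic zero such a variety has $\rH^i(X,\cO_X)=0$ for $i>0$, by
\cite[IV.3.8]{KollarBook} and Hodge symmetry. Hence $\chi(\cO_X)=1$, and the
geometric Picard group is finitely generated.

\section{The Amitsur group.}\label{sec2}
Let $k$ be a field, $\ks$ a separable closure and $\Gamma:=\Gal(\ks/k)$. For a
variety $X$ over $k$ we write $\ol X:=X_{\ks}$, and we put
$$
\Am(X):=\ker\bigl(\Br(k)\to\Br(k(X))\bigr),\qquad
\Lambda(X):=\Cl(\ol X)^\Gamma .
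$$
For $D$ in $\Lambda(X)$ we abbreviate $\chi(\ol X,\cO(D))$ to $\chi(D)$.
The contents of this section are standard; we include them because we need
them for singular varieties too.

Let $D$ be a Weil divisor on $\ol X$ whose class is invariant. Choose rational
functions $f_\sigma$, depending only on the image of $\sigma$ in some finite
quotient of $\Gamma$, such that $\sigma D-D=\dv(f_\sigma)$. Then
\begin{equation}\label{eqcocycle}
c(\sigma,\tau):=f_\sigma\cdot\sigma(f_\tau)\cdot f_{\sigma\tau}^{-1}
\end{equation}
has divisor zero, so $c$ is a $2$-cocycle with values in $(\ks)^*$. Its class
$\alpha(D)$ in $\Br(k)$ depends only on the class of $D$, and the sequence
\begin{equation}\label{eqexact}
\Cl(X)\longrightarrow\Lambda(X)\stackrel{\alpha}{\longrightarrow}\Am(X)
\longrightarrow0
\end{equation}
is exact. Indeed, the divisors on $\ol X$ form a permutation module, so the
cokernel of the first map is $\rH^1(\Gamma,\ks(X)^*/(\ks)^*)$. By Hilbert's
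Theorem~90 this group is the kernel of the map from $\Br(k)$ to the subgroup
$\rH^2(\Gamma,\ks(X)^*)$ of $\Br(k(X))$. Formula (\ref{eqcocycle}) shows that
$\alpha$ is preserved by push-forward along birational morphisms and by
pull-back of Cartier divisor classes.

The following lemma is also the basis of the bound in \cite{DS}.

\begin{lemma}\label{lemkill}
For all $D$ in $\Lambda(X)$ we have $\chi(D)\,\alpha(D)=0$.
\end{lemma}
\begin{proof}
The map $s\mapsto f_\sigma\cdot\sigma(s)$ induces a $\sigma$-linear bijection
$u_\sigma$ of $\rH^i(\ol X,\cO(D))$, and
$u_\sigma u_\tau=c(\sigma,\tau)u_{\sigma\tau}$. Let $h^i$ be the dimension of
this space, and let $e_\sigma$ be the determinant of the matrix of $u_\sigma$
in a fixed basis. Then
$c(\sigma,\tau)^{h^i}=e_\sigma\cdot\sigma(e_\tau)\cdot e_{\sigma\tau}^{-1}$.
So each $h^i$ kills $\alpha(D)$.
\end{proof}

Now let $X$ be a smooth variety over $\C$ with an action of a finite group
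$G$. Formula (\ref{eqcocycle}), with $\sigma$ and $\tau$ in $G$, defines a
homomorphism $\Pic(X)^G\to\rH^2(G,\C^*)$. Its kernel consists of the
linearizable classes, and its image is by definition $\Am(X,G)$. Choose a
faithful representation $V$ of $G$ and put $k:=\C(V)^G$. Let $X'$ be the
quotient of $X_{\C(V)}$ by the diagonal action of $G$. It is a smooth variety
over $k$ that becomes isomorphic to $X_{\C(V)}$ over $\C(V)$.

\begin{lemma}\label{lemtwist}
The group $\Am(X,G)$ embeds in $\Am(X')$. If $\rH^1(X,\cO_X)=0$, the two
groups are isomorphic.
\end{lemma}
\begin{proof}
The $G$-module $\C(V)^*/\C^*$ is the permutation module of divisors on $V$, so
its $\rH^1$ vanishes. Therefore $\rH^2(G,\C^*)$ injects into
$\rH^2(G,\C(V)^*)\subset\Br(k)$. By (\ref{eqcocycle}), this injection is
compatible with the natural map $\Pic(X)^G\to\Lambda(X')$. If
$\rH^1(X,\cO_X)=0$, then $\Pic(\ol{X'})=\Pic(X)$, with $\Gamma$ acting through
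$G$, and that map is bijective.
\end{proof}

\section{Bounds on $\Am(X)$.}\label{sec3}
We begin with the invariant in which the bounds are expressed. It is the one
that occurs in the work of Lorenzini \cite[Remark~2.16]{Lorenzini} and
Edixhoven \cite[Def.~3.1]{Edixhoven} on component groups of N\'eron models.

\begin{definition}
For an abelian torsion group $A$ and a prime $p$, let $A_p$ be the $p$-primary
part of $A$ and $A_{(p)}$ the prime-to-$p$ part. If $A\cong\oplus_i\Z/q_i$ is
finite, with the $q_i$ prime powers, let $\delta(A):=\sum_i(q_i-1)$ and
$\delta_p(A):=\delta(A_p)$.
\end{definition}

We have $\delta(A)=\delta_p(A)+\delta(A_{(p)})$. If $A'$ is a subgroup of $A$,
then $\delta(A')\leq\delta(A)$, since the $i$-th largest cyclic factor of
$A'_p$ is at most as large as that of $A_p$. By Lemma~\ref{lemtwist}, the
three results below therefore hold for $\Am(X,G)$ as well.

\begin{notation}
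For $L$ in $\Lambda(X)$, let $\alpha_p(L)$ be the $p$-primary component of
$\alpha(L)$. We write $\Lambda_{(p)}(X)$ for the kernel of $\alpha_p$. It
contains the classes of the divisors defined over $k$, and $\alpha$ maps it
onto $\Am(X)_{(p)}$.
\end{notation}

\begin{theorem}\label{thmgeneral}
Let $X$ be a smooth variety of dimension $n$ over any field. Then the group
$\chi(\cO_X)\cdot\Am(X)$ is finite, and for every prime $p$ we have
$$
\delta_p\bigl(\chi(\cO_X)\cdot\Am(X)\bigr)\leq n .
$$
\end{theorem}

\begin{corollary}\label{cororder}
The order of $\chi(\cO_X)\cdot\Am(X)$ divides
$\prod_p p^{\lfloor n/(p-1)\rfloor}$, and its exponent divides
$\operatorname{lcm}(1,\ldots,n+1)$.
\end{corollary}

For rationally connected varieties the different primes interact.

\begin{theorem}\label{thmrc}
Let $X$ be a rationally connected variety of dimension $n$ over a field of
characteristic zero. Then $\Am(X)$ is finite, and for every prime $p$ we have
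$$
\delta_p(\Am(X))+\min\bigl(2,\;\delta(\Am(X)_{(p)})\bigr)\leq n .
$$
\end{theorem}

\begin{proof}[Proof (of Thm.~\ref{thmgeneral})]
We use finite differences, in the way familiar from the theorems of
Chevalley--Warning and Alon--F\"uredi \cite{AF}. For $L$ in $\Lambda(X)$ and a
function $\phi$ on $\Lambda(X)$, put $(\Delta_L\phi)(M):=\phi(M+L)-\phi(M)$.
By Riemann--Roch, $\chi$ is a polynomial function of degree at most $n$, so it
is killed by every product of $n+1$ operators $\Delta_L$.

We may assume that $\chi(\cO_X)\neq0$. Let $p^j$ be the largest power of $p$
that divides $\chi(L)$ for all $L$ in $\Lambda(X)$. Let
$\phi\colon\Lambda(X)\to\F_p$ be the reduction of $\chi/p^j$ modulo $p$. Then
$\phi$ is not identically zero, and Lemma~\ref{lemkill} shows that
\begin{equation}\label{eqsupport}
p^j\alpha_p(L)\neq0\quad\Longrightarrow\quad\phi(L)=0 .
\end{equation}

Let $A$ be a finite subgroup of $p^j\Am(X)_p$. By (\ref{eqexact}) we can
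choose $L_1,\ldots,L_r$ in $\Lambda(X)$ such that $A$ is the direct sum of the
cyclic groups generated by the $p^j\alpha_p(L_i)$. Let $q_i$ be their orders,
and put $\Delta:=\prod_i\Delta_{L_i}^{q_i-1}$. This is a product of
$\delta(A)$ difference operators, and
$$
(\Delta\phi)(M)=(-1)^{\delta(A)}\sum_{0\leq x_i<q_i}\;
\prod_i(-1)^{x_i}\binom{q_i-1}{x_i}\cdot
\phi\Bigl(M+\sum_ix_iL_i\Bigr).
$$
If $p^j\alpha_p(M)=0$, then all terms with $x\neq0$ vanish by
(\ref{eqsupport}). Thus
\begin{equation}\label{eqdelta}
(\Delta\phi)(M)=(-1)^{\delta(A)}\phi(M)\qquad
\text{whenever }p^j\alpha_p(M)=0 .
\end{equation}
Choose $M$ with $\phi(M)\neq0$. By (\ref{eqsupport}) we may apply
(\ref{eqdelta}) to it, and we find that $\Delta\phi\neq0$. Hence
$\delta(A)\leq n$.

As this holds for all finite subgroups $A$ of the torsion group
$p^j\Am(X)_p$, that group is finite and has $\delta\leq n$. In particular it
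is zero for $p>n+1$. It contains $\chi(\cO_X)\cdot\Am(X)_p$, because $p^j$
divides $\chi(\cO_X)$.
\end{proof}

\begin{proof}[Proof (of Cor.~\ref{cororder})]
If $\sum_i(p^{a_i}-1)\leq n$, then $(p-1)\sum_ia_i\leq n$, and
$p^{a_i}\leq n+1$ for all~$i$.
\end{proof}

\begin{proof}[Proof (of Thm.~\ref{thmrc})]
Since $\chi(\cO_X)=1$, Thm.~\ref{thmgeneral} shows that $\Am(X)$ is finite and
that $s:=n-\delta_p(\Am(X))$ is non-negative. We have to prove that
$\Am(X)_{(p)}$ is zero if $s=0$, and has order at most $2$ if $s=1$.

Let $W$ be any model of $X$. We apply the preceding proof to $W$, with $j=0$
and $A=\Am(X)_p$. By (\ref{eqdelta}), the restrictions of $\chi$ and
$(-1)^{\delta(A)}\Delta\chi$ to $\Lambda_{(p)}(W)$ agree modulo $p$. It
follows that the function $\chi\bmod p$ on $\Lambda_{(p)}(W)$ is killed by
every product of $s+1$ operators $\Delta_L$ with $L$ in $\Lambda_{(p)}(W)$.

If $s=0$, this says that $\chi(L)\equiv1\bmod p$ for every model $W$ and every
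$L$ in $\Lambda_{(p)}(W)$. By Lemma~\ref{lemacyclic}, a non-zero element of
$\Am(X)_{(p)}$ would give such an $L$ with $\chi(L)=0$. So $\Am(X)_{(p)}=0$.

If $s=1$, it says that $L\mapsto\chi(L)-1\bmod p$ is a homomorphism on
$\Lambda_{(p)}(W)$ for every model $W$. In the terminology of
Def.~\ref{deflinear}, $X$ is $p$-linear, and Prop.~\ref{proplinear} gives
the result.
\end{proof}

\section{Some birational geometry.}\label{sec4}
This section contains the two statements that were used in the proof of
Thm.~\ref{thmrc}; it does not depend on the results of \S\ref{sec3}. The field
$k$ has characteristic zero, and $X$ is a rationally connected variety
over~$k$. Besides Hironaka's theorems we need the following.

\begin{facts}\label{facts}
(1) \emph{Kawamata--Viehweg vanishing}
\cite[Thm.~1-2-5, Remark~1-2-6]{KMM}. Let $(Y,\Theta)$ be a klt pair,
$\pi\colon Y\to S$ a surjective morphism of varieties and $D$ a $\Q$-Cartier
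Weil divisor on $Y$ such that $D-K_Y-\Theta$ is $\pi$-nef and $\pi$-big. Then
$\rR^i\pi_*\cO(D)=0$ for $i>0$. Bigness is automatic if $\pi$ is birational.

(2) \emph{The minimal model program} (\cite[Cor.~1.3.3]{BCHM}; see
\cite{Prokhorov} for the version over $k$). If $\dim X>0$, there is a sequence
$$
X=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_t=Y
\stackrel{\pi}{\longrightarrow}B
$$
over $k$ with the following properties. The $Y_i$ are varieties with terminal
singularities on which every Weil divisor defined over $k$ is $\Q$-Cartier.
Each step is a flip, hence an isomorphism in codimension one, or a divisorial
contraction $\nu\colon Y_i\to Y_{i+1}$. In the second case the exceptional
locus is a divisor $E$ that is irreducible over $k$, the divisor $-E$ is
$\nu$-ample, and $K_{Y_i}=\nu^*K_{Y_{i+1}}+aE$ with $a>0$. Finally, $B$ is a
variety with $\dim B<\dim X$, we have $\pi_*\cO_Y=\cO_B$, the divisor $-K_Y$
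is $\pi$-ample, and the relative Picard number of $\pi$ over $k$ is one.

(3) \emph{Koll\'ar's theorem} \cite[Thm.~7.1]{Kollar}. Let $\pi'\colon W\to B'$
be a surjective morphism of smooth varieties whose general geometric fibre $F$
is connected and has $\rH^i(F,\cO_F)=0$ for $i>0$. Then
$\rR\pi'_*\cO_W=\cO_{B'}$.
\end{facts}

When $\dim X>0$ we fix a sequence as in (2). Since $\Am(X)$ is a torsion
group, (\ref{eqexact}) shows that every class in $\Lambda(Y_i)$ has a non-zero
multiple that comes from $\Cl(Y_i)$. So all these classes are $\Q$-Cartier,
and there is a homomorphism
$$
d\colon\Lambda(Y)\to\Q
$$
such that $D$ is numerically equivalent to $d(D)K_Y$ over $B$.

We have $\Am(B)\subset\Am(X)$, and the models of $B$ are rationally connected.
For each model $B'$ of $B$ there is a model $W$ of $X$ with a birational
morphism $\mu\colon W\to Y$ such that $\pi\mu$ induces a morphism
$\pi'\colon W\to B'$. The general fibre of $\pi'$ is a resolution of a
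terminal Fano variety. By (1), and because terminal singularities are
rational, (3) applies to $\pi'$. Therefore
\begin{equation}\label{eqpull}
\chi(\pi'^*N)=\chi(N)\quad\text{and}\quad\alpha(\pi'^*N)=\alpha(N)
\qquad\text{for all }N\in\Lambda(B').
\end{equation}

\begin{lemma}\label{lemlift}
Let $\mu\colon W\to Y_i$ be a resolution over $k$ whose exceptional locus is a
divisor with simple normal crossings. For every $D$ in $\Lambda(Y_i)$ there is
an $L$ in $\Lambda(W)$ with $\mu_*L=D$ and $\chi(L)=\chi(D)$.
\end{lemma}
\begin{proof}
Choose a canonical divisor $K_W$ over $k$, put $K_{Y_i}:=\mu_*K_W$, and
represent $D$ by a divisor. Put
$$
L:=K_W+\lceil\mu^*(D-K_{Y_i})\rceil .
$$
If $\sigma D-D=\dv(f_\sigma)$ on $\ol{Y_i}$, then $\sigma L-L=\dv(f_\sigma)$
on $\ol W$. So the class of $L$ is invariant, and clearly $\mu_*L=D$. The
fractional part of $\mu^*(D-K_{Y_i})$ is exceptional, so
$\rR^m\mu_*\cO(L)=0$ for $m>0$ by \ref{facts}(1). As $Y_i$ is terminal we have
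$L\geq\mu^*D$, whence $\mu_*\cO(L)=\cO(D)$.
\end{proof}

\begin{lemma}\label{lemfibre}
Let $D$ be in $\Lambda(Y)$. Suppose that $0<d(D)<1$, or that $d(D)=0$ and
$\alpha(D)\notin\Am(B)$. Then $\chi(D)=0$.
\end{lemma}
\begin{proof}
The class $D-K_Y$ is $\pi$-ample, so $\rR^i\pi_*\cO(D)=0$ for $i>0$. Suppose
that the torsion free sheaf $\pi_*\cO(D)$ is not zero. Then we can represent
$D$ by a divisor whose restriction to the generic fibre $F$ of
$\ol Y\to\ol B$ is effective. This restriction is numerically equivalent to
$d(D)K_F$, where $-K_F$ is ample and $d(D)\geq0$. Hence it is zero, and
$d(D)=0$. It follows that no component of $\sigma D-D$ dominates $\ol B$. The
functions $f_\sigma$ then have neither zeros nor poles on $F$, so they lie in
$\ks(B)^*$. Now (\ref{eqcocycle}) shows that $\alpha(D)$ is split by $k(B)$,
contrary to the hypothesis. Thus $\rR\pi_*\cO(D)=0$.
\end{proof}

\begin{lemma}\label{lemacyclic}
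For every non-zero $\beta$ in $\Am(X)$ there are a model $W$ of $X$ and a
class $L$ in $\Lambda(W)$ such that $\alpha(L)=\beta$ and $\chi(L)=0$.
\end{lemma}
\begin{proof}
We use induction on $\dim X$; in dimension zero $\Am(X)=0$. If $\beta$ lies in
$\Am(B)$, we apply the induction hypothesis to a model of $B$ and use
(\ref{eqpull}). Otherwise we choose $D$ in $\Lambda(Y)$ with
$\alpha(D)=\beta$. Since $\alpha(K_Y)=0$ and $d(K_Y)=1$, we can add a multiple
of $K_Y$ to arrange that $0\leq d(D)<1$. Lemmas~\ref{lemfibre}
and~\ref{lemlift} then give $L$.
\end{proof}

\begin{definition}\label{deflinear}
Fix a prime $p$. For a variety $Z$ birational to $X$, define
$$
g_Z\colon\Lambda_{(p)}(Z)\to\F_p,\qquad g_Z(D):=\chi(D)-1\bmod p .
$$
We call $X$ \emph{$p$-linear} if $g_W$ is a homomorphism for every model $W$
of $X$.
\end{definition}

So $X$ is $p$-linear if, modulo $p$, Riemann--Roch on its models has the same
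form as on a curve, with $g_W$ in the role of the degree. On a singular
variety the Euler characteristics of Weil divisors usually involve correction
terms. The next lemma says that for the $Y_i$ these do not disturb linearity.

\begin{lemma}\label{lemdescent}
Suppose that $X$ is $p$-linear, and let $0\leq i\leq t$. Then $g_{Y_i}$ is a
homomorphism. For every model $W$ with a birational morphism
$\mu\colon W\to Y_i$, and all $L$ in $\Lambda_{(p)}(W)$, we have
$g_W(L)=g_{Y_i}(\mu_*L)$.
\end{lemma}
\begin{proof}
Consider the following assertion.
\begin{quote}
$(*_i)$\quad For every model $W$ with a birational morphism
$\mu\colon W\to Y_i$, the map $g_W$ vanishes on the $\mu$-exceptional divisors
that are defined over $k$.
\end{quote}
Pull-back along a birational morphism of smooth varieties preserves $\chi$,
and it takes divisors that are exceptional over $Y_i$ to such divisors. So,
both in $(*_i)$ and in the lemma, we may always replace $W$ by a model that
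dominates it.

We first show that $(*_i)$ implies the lemma for $Y_i$. We may take $W$ as in
Lemma~\ref{lemlift}. The kernel of $\Pic(\ol W)\to\Cl(\ol{Y_i})$ is the free
abelian group on the exceptional prime divisors of $\ol W$. Hence the kernel
of $\mu_*\colon\Lambda_{(p)}(W)\to\Lambda_{(p)}(Y_i)$ consists of the
exceptional divisors defined over $k$. By Lemma~\ref{lemlift}, and because
$\mu_*$ preserves $\alpha$, this map is surjective. So $(*_i)$ shows that
$g_W$ factors through a homomorphism on $\Lambda_{(p)}(Y_i)$. Evaluating at
the classes $L$ of Lemma~\ref{lemlift}, we see that this homomorphism
is~$g_{Y_i}$.

We now prove $(*_i)$ by induction on $i$. For $i=0$ we may assume that
$W\to X$ is a composite of blow-ups along smooth centres that are irreducible
over $k$ and of codimension at least two. The exceptional divisors defined
over $k$ are then integral combinations of the pull-backs of the exceptional
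divisors $E$ of the individual blow-ups. For each of these, $\cO_E(E)$ is
$\cO(-1)$ on a projective bundle of positive relative dimension. It has no
cohomology, so $\chi(E)=\chi(0)=1$. This proves $(*_0)$.

Suppose that $(*_i)$ holds. To prove $(*_{i+1})$ we may assume that $W$
dominates both $Y_i$ and $Y_{i+1}$. If the step is a flip, the same divisors
are exceptional over the two varieties, and we are done. Let the step be a
divisorial contraction $\nu$, with $E$ and $a$ as in \ref{facts}(2). We claim
that
\begin{equation}\label{eqcontraction}
\chi(K_{Y_i})=\chi(K_{Y_{i+1}})=\chi(K_{Y_i}-E).
\end{equation}
The higher direct images under $\nu$ of $\cO(K_{Y_i})$ and $\cO(K_{Y_i}-E)$
vanish by \ref{facts}(1), since $0$ and $-E$ are $\nu$-nef. There are
inclusions
$$
\nu_*\cO(K_{Y_i}-E)\subset\nu_*\cO(K_{Y_i})\subset\cO(K_{Y_{i+1}}).
$$
Let $f$ be a non-zero local section of $\cO(K_{Y_{i+1}})$. Over the open set
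where it is defined, the coefficient of $E$ in $\dv(f)+K_{Y_i}$ is an integer
that is at least $a>0$, hence at least $1$. So both inclusions are equalities,
and (\ref{eqcontraction}) follows.

Since $g_{Y_i}$ is a homomorphism, (\ref{eqcontraction}) gives $g_{Y_i}(E)=0$.
A divisor on $W$ that is defined over $k$ and exceptional over $Y_{i+1}$
pushes forward to a multiple of $E$ on $Y_i$. By the lemma for $Y_i$, the map
$g_W$ vanishes on it. This proves $(*_{i+1})$.
\end{proof}

\begin{proposition}\label{proplinear}
If $X$ is $p$-linear, then $\Am(X)_{(p)}$ has order at most $2$.
\end{proposition}
\begin{proof}
We use induction on $\dim X$, the case of dimension zero being trivial. By
(\ref{eqpull}) the models of $B$ are $p$-linear. So we are done if
$\Am(X)_{(p)}=\Am(B)_{(p)}$, and we assume that this is not the case. We can
then choose $D_0$ in $\Lambda_{(p)}(Y)$ with $\alpha(D_0)\notin\Am(B)$ and,
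after adding a multiple of $K_Y$, with $0\leq d(D_0)<1$. Put $g:=g_Y$. This is
a homomorphism by Lemma~\ref{lemdescent}, and it takes the value $-1$ at every
class in $\Lambda_{(p)}(Y)$ to which Lemma~\ref{lemfibre} applies.

We first show that $\Am(B)_{(p)}=0$. If not, Lemma~\ref{lemacyclic} gives a
model $B'$ of $B$ and a class $N$ in $\Lambda_{(p)}(B')$ with $\chi(N)=0$.
With $\mu$ and $\pi'$ as in (\ref{eqpull}), put $N_Y:=\mu_*\pi'^*N$. By
(\ref{eqpull}) and Lemma~\ref{lemdescent} we have $g(N_Y)=-1$. On the other
hand, $N_Y$ is represented by a divisor none of whose components dominates
$\ol B$, so $d(N_Y)=0$; and $\alpha(N_Y)$ lies in $\Am(B)$. Hence
Lemma~\ref{lemfibre} applies to both $D_0$ and $D_0+N_Y$. This gives
$g(N_Y)=0$, a contradiction.

Next let $D$ be in $\Lambda_{(p)}(Y)$ with $d(D)=0$. If $\alpha(D)\neq0$, then
$\alpha(pD)$ is non-zero and of order prime to $p$, so it does not lie in
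$\Am(B)$. Lemma~\ref{lemfibre} gives $g(pD)=-1$, whereas $g(pD)=p\,g(D)=0$.
Hence $\alpha(D)=0$.

The group $\Cl(\ol Y)$ is finitely generated, being a quotient of the Picard
group of a resolution. So $d(\Lambda_{(p)}(Y))=\frac1m\Z$ for some integer
$m\geq1$. By the preceding paragraph, and because $\alpha(K_Y)=0$, the group
$\Am(X)_{(p)}$ is a quotient of $\frac1m\Z/\Z$. Choose $D$ in
$\Lambda_{(p)}(Y)$ with $d(D)=1/m$. If $m\geq3$, Lemma~\ref{lemfibre} gives
$g(D)=g(2D)=-1$, which is impossible for a homomorphism to $\F_p$. Therefore
$m\leq2$.
\end{proof}

\section{Examples.}\label{sec5}
The first example below shows that the bound of Thm.~\ref{thmgeneral} is
attained. The second shows that Thm.~\ref{thmrc} really needs rational
connectedness. In both, $A=\oplus_{i=1}^r\Z/q_i$ is a finite abelian group,
with the $q_i$ prime powers greater than $1$.

\begin{example}\label{exproduct}
Let $\zeta_i$ be a primitive $q_i$-th root of unity in $\C$. The cyclic
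permutation of the coordinates of $\C^{q_i}$ and the diagonal matrix with
entries $1,\zeta_i,\ldots,\zeta_i^{q_i-1}$ commute up to the scalar $\zeta_i$.
They define a faithful action of $G_i:=(\Z/q_i)^2$ on $\PP^{q_i-1}$. Let
$G:=\prod_iG_i$ act on $P:=\prod_i\PP^{q_i-1}$, which has dimension
$\delta(A)$.

We have $\Pic(P)^G=\Pic(P)=\Z^r$. Any lifts of the two generators of $G_i$ to
$\cO(x_1,\ldots,x_r)$ have commutator $\zeta_i^{\pm x_i}$. So this line bundle
can be linearized only if $q_i\mid x_i$ for all $i$. The condition is also
sufficient, because $\cO(-q_i)$ is the canonical bundle of $\PP^{q_i-1}$.
Hence $\Am(P,G)\cong A$. Multiplying $P$ by a projective space with trivial
action does not change this group. So $A$ occurs in every dimension
$n\geq\delta(A)$.
\end{example}

\begin{example}\label{exci}
Let $n\geq3$, and suppose that $\delta_p(A)\leq n$ for all $p$, but that
$c:=\delta(A)-n$ is positive. We construct a smooth variety $X$ of dimension
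$n$ with $\Am(X)\cong A$ and with $\chi(\cO_X)\equiv1\bmod p$ for all primes
$p$ dividing $|A|$.

Let $P'$ be the twisted form of $P$ over $k=\C(V)^G$, as in
Lemma~\ref{lemtwist}. Then $\Lambda(P')=\Z^r$, $\Pic(P')=\oplus_iq_i\Z$ and
$\Am(P')\cong A$. For $D_1,\ldots,D_c$ in $\Z^r$ put
$$
F(D_1,\ldots,D_c):=\sum_{J\subset\{1,\ldots,c\}}(-1)^{|J|}\,
\chi\Bigl(P,\cO\bigl(-{\textstyle\sum_{j\in J}}D_j\bigr)\Bigr).
$$
This is the Euler characteristic of the structure sheaf of any complete
intersection of divisors in these classes. As $F$ is an integer-valued
polynomial, its value modulo $p$ depends only on the $D_j$ modulo some power
$p^e$. We take $e$ so large that this holds for all $p$ dividing $|A|$, and
that $p^e$ kills~$A_p$.

Let $H_i$ be the hyperplane class of the $i$-th factor, and let $p$ divide
$|A|$. The factors with $p\nmid q_i$ have total dimension
$\delta(A)-\delta_p(A)\geq c$. So we can choose indices
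$i(p,1),\ldots,i(p,c)$ among the $i$ with $p\nmid q_i$, using each $i$ at most
$q_i-1$ times. A general complete intersection of divisors in the classes
$H_{i(p,j)}$ is a product of projective spaces. Hence
$F(H_{i(p,1)},\ldots,H_{i(p,c)})=1$.

By the Chinese remainder theorem there are $D_j$ with positive coordinates
such that $D_j\equiv H_{i(p,j)}\bmod p^e$ for all $p$ dividing $|A|$. If
$p\mid q_i$, the $i$-th coordinate of $D_j$ is divisible by $p^e$, hence by
$q_i$. So the $D_j$ are very ample classes in $\Pic(P')$. Let $X$ be the
intersection of general divisors over $k$ in these classes. By Bertini's
theorem it is a smooth variety of dimension $n$, and by construction
$\chi(\cO_X)\equiv1\bmod p$. Since $n\geq3$, the Lefschetz theorem gives
$\Pic(\ol X)=\Pic(\ol{P'})$. By (\ref{eqexact}) we get
$\Am(X)=\Am(P')\cong A$.

For instance, $\Z/12$ is the Amitsur group of a threefold with
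$\chi(\cO_X)\equiv1\bmod6$. By Thm.~\ref{thmrc} it is not the Amitsur group of
any rationally connected threefold or fourfold.
\end{example}

\section{Classification of the $\Am(X)$.}\label{sec6}
We now combine the bounds with the examples.

\begin{theorem}\label{thmclass}
Let $A$ be a finite abelian group and $n\geq0$ an integer. Suppose that
$n\leq5$, or that there is a prime $p$ such that $A_{(p)}$ is isomorphic to
$0$, $\Z/2$, $(\Z/2)^2$ or $\Z/3$. Then the following are equivalent.
\begin{enumerate}
\item $\delta(A)\leq n$.
\item There is a rationally connected complex variety $X$ of dimension $n$,
with a faithful action of a finite group $G$, such that $\Am(X,G)\cong A$.
\item There is a rationally connected variety $X$ of dimension $n$ over a
field of characteristic zero such that $\Am(X)\cong A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Example~\ref{exproduct} shows that (1) implies (2), and Lemma~\ref{lemtwist}
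shows that (2) implies (3). Assume (3). The four groups in the statement are
exactly those with $\delta\leq2$. If $\delta(A_{(p)})\leq2$ for some $p$, the
inequality of Thm.~\ref{thmrc} for that $p$ reads $\delta(A)\leq n$.

It remains to see that such a $p$ exists when $n\leq5$. If
$\delta(A_{(2)})\leq2$ we take $p=2$. Otherwise $A_{(2)}$ is neither $0$ nor
$\Z/3$, so $\delta_p(A)\geq4$ for some odd prime $p$. For this prime
Thm.~\ref{thmrc} gives $\min(2,\delta(A_{(p)}))\leq n-4\leq1$, and so
$\delta(A_{(p)})\leq1$.
\end{proof}

Explicitly, the non-zero Amitsur groups of rationally connected varieties of
dimension $n\leq5$ are the groups in the first $n$ rows of the following
table.
$$
\begin{array}{c|l}
\delta & \text{groups}\\ \hline
1 & \Z/2\\
2 & (\Z/2)^2,\ \ \Z/3\\
3 & (\Z/2)^3,\ \ \Z/4,\ \ \Z/6\\
4 & (\Z/2)^4,\ \ \Z/2\oplus\Z/4,\ \ \Z/2\oplus\Z/6,\ \ (\Z/3)^2,\ \ \Z/5\\
5 & (\Z/2)^5,\ \ (\Z/2)^2\oplus\Z/4,\ \ (\Z/2)^2\oplus\Z/6,\ \
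    \Z/3\oplus\Z/6,\ \ \Z/10,\ \ \Z/12
\end{array}
$$

If rational connectedness is replaced by a condition on $\chi(\cO_X)$, the
primes become independent, and there is no restriction on the group.

\begin{theorem}\label{thmchi}
Let $A$ be a finite abelian group and $n\geq3$. There is a smooth variety $X$
of dimension $n$ over some field, with $\Am(X)\cong A$ and with $\chi(\cO_X)$
prime to $|A|$, if and only if $\delta_p(A)\leq n$ for all primes $p$.
\end{theorem}
\begin{proof}
For such an $X$ we have $\chi(\cO_X)\cdot\Am(X)=\Am(X)$, so the condition is
necessary by Thm.~\ref{thmgeneral}. Conversely, suppose that it holds. If
$\delta(A)\leq n$ we use Example~\ref{exproduct} and Lemma~\ref{lemtwist}, and
otherwise we use Example~\ref{exci}.
\end{proof}

\section{Remarks and open questions.}\label{sec7}
The obvious question is whether $\delta(\Am(X))\leq\dim X$ for every
rationally connected $X$ in characteristic zero. We have not proved this. The
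first undecided cases are in dimension $6$, where Thm.~\ref{thmrc} does not
exclude $\Z/20$ or $\Z/30$, although both have $\delta=7$.
Thm.~\ref{thmchi} shows that it is not enough to know that $\chi(\cO_X)$ is a
unit at the relevant primes.

The question is related to the conjecture of \cite{CKM}, which predicts that a
Severi--Brauer variety $S$ of index $m$ has canonical dimension
$\delta(\Z/m)$. A model of the image of a rational map $S\dashrightarrow S$ is
rationally connected, and its Amitsur group contains the class of $S$. So a
positive answer would prove that conjecture in characteristic zero for all
classes whose period equals their index.

With $s=n-\delta_p(\Am(X))$, the proof of Thm.~\ref{thmrc} shows that
$\chi\bmod p$ has degree at most $s$ on $\Lambda_{(p)}(W)$ for every model
$W$, whatever the value of $s$. For $s=1$ we were able to carry this property
through the minimal model program. I do not know whether that can be done for
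$s=2$. For $s=3$ it cannot, because Riemann--Roch for Weil divisors on a
terminal threefold contains periodic terms \cite[Thm.~10.2]{Reid}.

Finally, Thm.~\ref{thmgeneral} holds in every characteristic, including for
$p$ equal to the characteristic, whereas \S\ref{sec4} depends on resolution of
singularities and on vanishing theorems. It would be interesting to know
whether Thm.~\ref{thmrc} is true for geometrically rational varieties in
positive characteristic.

\begin{thebibliography}{99}

\bibitem{AF} N.\ Alon and Z.\ F\"uredi. {\sl Covering the cube by affine
hyperplanes.} European J.\ Combin.~14 (1993), 79--83.

\bibitem{Amitsur} S.A.\ Amitsur. {\sl Generic splitting fields of central
simple algebras.} Ann.\ of Math.~62 (1955), 8--43.

\bibitem{BCHM} C.\ Birkar, P.\ Cascini, C.D.\ Hacon and J.\ McKernan.
{\sl Existence of minimal models for varieties of log general type.}
J.~Amer.\ Math.\ Soc.~23 (2010), 405--468.

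\bibitem{BCDP} J.\ Blanc, I.\ Cheltsov, A.\ Duncan and Yu.\ Prokhorov.
{\sl Finite quasisimple groups acting on rationally connected threefolds.}
Math.\ Proc.\ Cambridge Philos.\ Soc.~174 (2023), 531--568.

\bibitem{CKM} J.-L.\ Colliot-Th\'el\`ene, N.A.\ Karpenko and A.S.\ Merkurjev.
{\sl Rational surfaces and the canonical dimension of $\mathrm{PGL}_6$.}
St.\ Petersburg Math.~J.~19 (2008), 793--804.

\bibitem{Dolgachev} I.V.\ Dolgachev. {\sl Invariant stable bundles over
modular curves $X(p)$.} Recent Progress in Algebra, 65--99. Contemporary
Mathematics 224, Amer.\ Math.\ Soc.\ (1999).

\bibitem{DS} A.\ Duncan and S.\ Sharma. {\sl The numerical Amitsur group.}
arXiv:2505.23957.

\bibitem{Edixhoven} B.\ Edixhoven. {\sl On the prime-to-$p$ part of the groups
of connected components of N\'eron models.} Compositio Math.~97 (1995),
29--49.

\bibitem{KMM} Y.\ Kawamata, K.\ Matsuda and K.\ Matsuki. {\sl Introduction to
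the minimal model problem.} Algebraic Geometry, Sendai 1985, 283--360.
Advanced Studies in Pure Mathematics 10, North-Holland (1987).

\bibitem{Kollar} J.\ Koll\'ar. {\sl Higher direct images of dualizing
sheaves~I.} Ann.\ of Math.~123 (1986), 11--42.

\bibitem{KollarBook} J.\ Koll\'ar. {\sl Rational curves on algebraic
varieties.} Ergebnisse der Mathematik und ihrer Grenzgebiete, 3.~Folge,
Band~32, Springer-Verlag (1996).

\bibitem{Lorenzini} D.\ Lorenzini. {\sl On the group of components of a
N\'eron model.} J.~reine angew.\ Math.~445 (1993), 109--160.

\bibitem{Prokhorov} Yu.\ Prokhorov. {\sl Equivariant minimal model program.}
Russian Math.\ Surveys~76 (2021), 461--542.

\bibitem{Reid} M.\ Reid. {\sl Young person's guide to canonical
singularities.} Algebraic Geometry, Bowdoin 1985, 345--414. Proc.\ Sympos.\
Pure Math.~46, Part~1, Amer.\ Math.\ Soc.\ (1987).

\bibitem{Sharma1} S.\ Sharma. {\sl Amitsur groups of primitive Fano
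threefolds.} arXiv:2606.24838.

\bibitem{Sharma2} S.\ Sharma. {\sl Amitsur groups of imprimitive Fano
threefolds.} arXiv:2610.38963.

\end{thebibliography}
\end{document}
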